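\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb F_2}
\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal K}
\newcommand{\Kbool}{\mathcal K_{\mathrm{bool}}}
\newcommand{\Kfolk}{\mathcal K_{\mathrm{folk}}}
\newcommand{\Ksp}{\mathcal K_{\mathrm{sp}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist{nosep}
\title{A power-sum obstruction to precompact Ramsey expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brenner, Hubi\v cka, Jahel and
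Ne\v set\v ril on three Fra\"iss\'e classes with $\omega$-categorical limits
and no precompact Ramsey expansions, one of which (\emph{BANANA}) has
coherent EPPA and an amenable group with ample generics. The Ramsey
obstructions for all three classes, and for symplectic spaces over $\F$,
follow from one observation: the power sums of a function with $t$ values
satisfy a linear recurrence of order~$t$. Coherent EPPA is obtained from a
single formula, with no need for a Witt-type extension lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal C$ be a class of finite structures. Write
$\str C\longrightarrow(\str B)^{\str A}_{r,t}$ if, however the embeddings
$\str A\to\str C$ are coloured with $r$ colours, the embeddings into some
copy of $\str B$ receive at most $t$ colours. The \emph{Ramsey degree}
$t_{\mathcal C}(\str A)$ is the smallest $t\ge1$ for which such a
$\str C\in\mathcal C$ exists for all $\str B\in\mathcal C$ and all $r$. It is
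infinite if there is no such $t$. When all degrees equal $1$, we speak of a
\emph{Ramsey class}. Many classes become Ramsey after adding a finite amount
of information to each member, that is, they have a \emph{precompact Ramsey
expansion}.

The work of Kechris--Pestov--Todorcevic in 2005 \cite{KPT} and of Zucker in
2016 \cite{Zuc} tied these expansions to universal minimal flows; see the
survey \cite{HK}. Evans, Hubi\v cka and Ne\v set\v ril published an
$\omega$-categorical structure without such an expansion in 2019 \cite{EHN}.
Its group is not amenable, and its age lacks the \emph{extension property for
partial automorphisms} (\emph{EPPA}), which Hrushovski had established for
graphs in 1992 \cite{Hru}. In 2026, Brenner, Hubi\v cka, Jahel and
Ne\v set\v ril found three algebraic examples, one of which has both
properties. We reprove their main theorem in full. The classes are defined in
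Section~\ref{sec:classes}.

\begin{theorem}[{\cite[Theorem~1.2]{BHJN}}]\label{thm:main}
Each of Boolean--BANANA, Folkman--BANANA and BANANA is a Fra\"iss\'e class in
a finite language with function symbols, has strong amalgamation and an
$\omega$-categorical limit, and admits no precompact Ramsey expansion. Let
$\str M$ be the limit of BANANA and let $G=\Aut(\str M)$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item BANANA has coherent EPPA;
\item $G$ is amenable and has ample generics;
\item a BANANA structure $\str A$ with two nonzero sorts has infinite Ramsey
degree, and any other has Ramsey degree $|\Aut(\str A)|$ and copy Ramsey
degree~$1$;
\item no extremely amenable subgroup of $G$ is co-precompact, and the
universal minimal flow of $G$ is not metrisable. Equivalently, no
$\omega$-categorical expansion of $\str M$ in a countable language has an
extremely amenable automorphism group.
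\end{enumerate}
The other two classes fail EPPA, and their limits have nonamenable
automorphism groups.
\end{theorem}

\paragraph{Questions answered by the theorem.}
As explained in \cite{BHJN}, BANANA refutes the conjecture that strong
amalgamation and EPPA imply the existence of a precompact Ramsey expansion
\cite[Conjecture~1.7]{HKN}. It also settles Ivanov's corresponding question
for amenable groups \cite{Iva}. A question of Ivanov--Jaffrennou
\cite[Question~A]{IJ} is answered by a second theorem, which our argument
gives as well.

\begin{theorem}[{\cite[Theorem~1.6]{BHJN}}]\label{thm:symplectic}
The only member of the age of the countable symplectic space over $\F$ with
finite Ramsey degree is the zero space, whose degree is~$1$.
\end{theorem}

\paragraph{How the obstruction works.}
Following \cite{BHJN}, write a bilinear form over $\F$ in coordinates,
evaluate it in the integers, and colour by the result $F$ modulo a power of
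two. Consider the power sums $\sum F^k$ modulo $2^d$, taken over a copy of
the dot product on $\F^d\times\F^d$. For $k\le d/2$ they vanish, since they
count points of large affine subspaces. If the copy had few colours, a
recurrence would make them vanish for every $k$. But the sum for $k=2^d$
counts the pairs with odd dot product, and there are $(2^d-1)2^{d-1}$ of
those.

\paragraph{Comparison with earlier proofs.}
Table~\ref{tab:comparison} lists the steps that change. The main saving comes
from counting the colours, whereas \cite{BHJN} shows that each admissible
residue occurs. We do not recover that finer information, which
Theorem~\ref{thm:main} does not require. The Ramsey hypothesis itself lets us
pass from one parity to the other in~(iii).

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\hline
Step & In \cite{BHJN} & Here\\
\hline
Boolean and Folkman colourings & subset sums & Lemma~\ref{lem:power}\\
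BANANA colouring & group ring, Cauchy--Binet & Lemma~\ref{lem:power}\\
Symplectic colouring & Gauss sum, group ring & Lemma~\ref{lem:power}\\
Coherent EPPA & Witt-type lemma, conjugation & formula \eqref{eq:theta}\\
Nonamenability & Stone spaces, open subgroup & linear extensions\\
Amalgamation & three constructions & one argument\\
\hline
\end{tabular}
\caption{The steps that are replaced.}\label{tab:comparison}
\end{table}

Several ingredients are taken from \cite{BHJN} and proved again below: the
colouring, the completion $\widehat{\str A}$, and the short arguments for
amenability, ample generics and the finite degrees in~(iii). Divisibility of
low moments is used, for binomial moments, in \cite[Lemma~6.1]{BHJN}. Power
moments of weights are classical in coding theory \cite{Ple}, as is the
representation of a periodic function by a polynomial modulo a prime power
\cite{Wil}. Our nonamenability proof applies the method of Kechris--Soki\'c
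\cite{KS}.

Bodirsky--Hubi\v cka--Kone\v cn\'y \cite{BHK} have since analysed the same
colouring, for every modulus, on a class of pairs of trees; see also
\cite{CFKL}. Their short argument relies on the levels of the trees. For
BANANA its conclusion is false for odd moduli $m\ge3$, as repeating each
coordinate $m$ times produces monochromatic copies of any size.

Section~\ref{sec:prelim} collects definitions and the general theorems that
we quote. Sections~\ref{sec:classes}--\ref{sec:ramsey} prove
Theorem~\ref{thm:main}, and Section~\ref{sec:symplectic} proves
Theorem~\ref{thm:symplectic}. No result of \cite{BHJN} is assumed.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of \cite{BHJN} and refer to \cite{Mac} for Fra\"iss\'e
theory. An amalgam of $\str B$ and $\str C$ over $\str A$ is \emph{strong} if
$B\cap C=A$ in it. A permutation group is \emph{oligomorphic} if the number
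of its orbits on $n$-tuples is finite for all $n$. The Ryll-Nardzewski
theorem says that a countably infinite structure in a countable language is
$\omega$-categorical exactly when its automorphism group is oligomorphic.

\paragraph{Ramsey degrees and expansions.}
Colouring copies of $\str A$ in place of embeddings defines the \emph{copy
Ramsey degree}. A \emph{Ramsey expansion} of $\mathcal C$ is a hereditary
Ramsey class $\mathcal C^*$ of finite structures in a larger language,
possibly with new functions, whose reducts form $\mathcal C$. (The additional
requirement of reasonability in \cite{BHJN} will not be needed.) It is
\emph{precompact} if, for each $\str A\in\mathcal C$, the substructures of
members of $\mathcal C^*$ generated by copies of $\str A$ have finitely many
isomorphism types. The next two lemmas are standard.

\begin{lemma}\label{lem:pairs}
Let $\mathcal C$ be a hereditary class with a precompact Ramsey expansion and
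with finitely many $2$-generated members up to isomorphism. There is $t\ge1$
such that for all $\str B\in\mathcal C$ and $r\ge1$ some
$\str C\in\mathcal C$ has the following property: every $r$-colouring of
$C\times C$ takes at most $t$ values on $B'\times B'$ for some copy $\str B'$
of $\str B$.
\end{lemma}
\begin{proof}
By precompactness, the pointed structures generated by pairs in members of
$\mathcal C^*$ have finitely many isomorphism types $(\str D_i,x_i,y_i)$,
$1\le i\le t$. Pairs of type $i$ correspond to embeddings of $\str D_i$. Let
$\str C_0\in\mathcal C^*$ expand $\str B$, choose
$\str C_i\longrightarrow(\str C_{i-1})^{\str D_i}_{r,1}$ in $\mathcal C^*$,
and let $\str C$ be the reduct of $\str C_t$. Given a colouring, pass to
nested copies of $\str C_{t-1},\dots,\str C_0$, making one type monochromatic
at each step.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $\str P\le\str A$ belong to an amalgamation class $\mathcal C$, then
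$t_{\mathcal C}(\str P)\le t_{\mathcal C}(\str A)$.
\end{lemma}
\begin{proof}
Given $\str B$, repeated amalgamation gives $\str B^+\ge\str B$ such that
every embedding $\str P\to\str B$ extends to an embedding
$\str A\to\str B^+$. Then $\str C\longrightarrow(\str B^+)^{\str A}_{r,t}$
implies $\str C\longrightarrow(\str B)^{\str P}_{r,t}$: give each embedding
of $\str A$ the colour of its restriction to~$\str P$.
\end{proof}

We quote the Graham--Leeb--Rothschild theorem \cite{GLR}: for all $a,d,r$
there is $N$ such that every $r$-colouring of the $a$-dimensional subspaces
of $\F^N$ is constant on those lying in some $d$-dimensional subspace.

\paragraph{EPPA and dynamics.}
A class has \emph{EPPA} if each member $\str A$ lies in a member $\str B$
such that every \emph{partial automorphism} $p$ of $\str A$, meaning an
isomorphism between substructures, extends to some
$\Theta(p)\in\Aut(\str B)$. EPPA is \emph{coherent} if one can arrange
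$\Theta(qp)=\Theta(q)\Theta(p)$ for all $p\colon\str U\to\str V$ and
$q\colon\str V\to\str W$.

Groups of automorphisms have the topology of pointwise convergence. A
\emph{flow} is a continuous action on a nonempty compact Hausdorff space. A
group is \emph{amenable} if all its flows carry invariant regular probability
measures, and \emph{extremely amenable} if they all have fixed points. A
subgroup $H$ of a permutation group $G$ is \emph{co-precompact} if each
$G$-orbit of tuples is a finite union of $H$-orbits. For oligomorphic $G$,
this says that $H$ is oligomorphic. A Polish group with metrisable universal
minimal flow has a co-precompact extremely amenable subgroup
\cite[Theorem~1.1]{BMT}.

An \emph{$n$-system} is a member of a Fra\"iss\'e class together with partial
automorphisms $p_1,\dots,p_n$. An embedding $f$ of systems must satisfy
$fp_i\subseteq p_i'f$. \emph{Weak amalgamation} means that every system $S$
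has an extension $S'$ such that any two extensions of $S'$ amalgamate over
$S$. By Kechris--Rosendal \cite[Theorem~6.2]{KR}, if the $n$-systems have
joint embedding and weak amalgamation, then the automorphism group $G$ of the
limit has a comeagre diagonal conjugacy class in $G^n$. It has \emph{ample
generics} if such a class exists for every~$n$.

\section{The three classes and their limits}\label{sec:classes}

\begin{definition}
The class \emph{BANANA}, denoted $\K$, consists of the triples
$\str A=(L_A,R_A,\beta)$, where the sorts $L_A,R_A$ are finite $\F$-vector
spaces and $\beta\colon L_A\times R_A\to\F$ is bilinear.

In \emph{Folkman--BANANA}, denoted $\Kfolk$, each sort also has a
multiplication making it a Boolean ring. The zero ring is allowed, and
embeddings need not preserve units.

The class \emph{Boolean--BANANA}, denoted $\Kbool$, consists of the finite
Boolean algebras with $0\ne1$ and a map $\mu$ to $\F$ that is additive on
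disjoint joins and has $\mu(1)=0$.
\end{definition}

The maps $\beta$ and $\mu$ are coded by the relations $\beta(x,y)=1$ and
$\mu(x)=1$. We view Boolean algebras as vector spaces under symmetric
difference, so that additivity of $\mu$ means linearity.

\begin{proposition}\label{prop:fraisse}
Each of $\K$, $\Kfolk$, $\Kbool$ is a Fra\"iss\'e class with strong
amalgamation and an $\omega$-categorical limit.
\end{proposition}
\begin{proof}
Let $\str A\le\str B,\str C$. First ignore $\beta$ and $\mu$, and take in
each sort the usual strong amalgam $D$. For vector spaces this is
$(B\oplus C)/\{(a,a):a\in A\}$. A finite Boolean algebra consists of the
functions $X\to\F$, and its embeddings are induced by surjections $Y\to X$.
The same holds for Boolean rings, with pointed sets and functions vanishing
at the base point. Given surjections $Y\to X\leftarrow Z$, use the fibre
product $\coprod_{x\in X}Y_x\times Z_x$. It projects onto $Y$ and $Z$, and a
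function factoring through both projections is constant on each rectangle, so
it comes from~$X$.

In each sort, extend a basis of $A$ to bases of $B$ and of $C$. Their union
is independent because $B\cap C=A$, so it extends to a basis of $D$. On basis
vectors, give $\mu$ or $\beta$ its value in $\str B$ or $\str C$ when there
is one, and the value $0$ otherwise. The linear or bilinear extension is a
strong amalgam. In the Boolean case $\mu(1)=0$ holds because $1\in A$.

The constants generate the same structure in all members of a class, and
amalgamating over it gives joint embedding. The classes are plainly
hereditary, countable up to isomorphism and unbounded in size. Finally, $n$
elements generate at most $2^{2^n}$ elements in each sort, so homogeneity
leaves finitely many orbits of $n$-tuples in the limit.
\end{proof}

As in the introduction, $\str M$ is the limit of $\K$ and $G=\Aut(\str M)$.
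Put $\str B_d=(\F^d,\F^d,u\cdot v)$ for $d\ge0$, and write $\perp$ for the
direct sum in which distinct summands pair to zero. Call $\str P\in\K$
\emph{perfect} if no nonzero vector is orthogonal to the whole opposite sort.
Choosing dual bases then gives $\str P\cong\str B_d$ with $d=\dim L_P$.

Let $\str P$ be a finite perfect substructure of $\str A$, where
$\str A\in\K$ or $\str A=\str M$. Let $\str P^\perp$ consist of the vectors
orthogonal to the opposite sort of $\str P$. Every $x\in L_A$ induces on
$R_P$ the same functional as exactly one vector of $L_P$, and symmetrically
on the right. Hence
\begin{equation}\label{eq:split}
 \str A=\str P\perp\str P^\perp,
\end{equation}
and $\str P^\perp$ is perfect whenever $\str A$ is.

\section{EPPA and amenability}\label{sec:eppa}

\subsection{Boolean--BANANA and Folkman--BANANA}

\begin{proposition}
Neither $\Kbool$ nor $\Kfolk$ has EPPA, and neither limit has an amenable
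automorphism group.
\end{proposition}
\begin{proof}
In the limit, take a Boolean algebra with four atoms and $\mu=0$, or a left
ring with four atoms and the zero right ring. Let $a,b,c$ be three of the
atoms. The assignment $a\mapsto a\vee b$, $c\mapsto c$ determines a partial
automorphism $p$. No automorphism of a finite partial order moves an element
strictly upwards, so EPPA fails.

The linear orders $\prec$ extending the Boolean order of the limit (or of its
left sort) form a flow. Suppose $\nu$ is an invariant probability measure on
it. By homogeneity, $p$ and all permutations of $a,b,c$ extend to
automorphisms. Therefore
\[
 \tfrac12=\nu(a\prec c)=\nu(a\vee b\prec c)
 \le\nu(a\prec c\text{ and }b\prec c)=\tfrac13,
\]
which is absurd.
\end{proof}

\subsection{BANANA}

For $\str A\in\K$, let $\widehat{\str A}$ have the sorts $L_A\oplus R_A^*$
and $R_A\oplus L_A^*$, where $^*$ denotes the dual space, and the pairing
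\[
 \widehat\beta\bigl((x,\alpha),(y,\phi)\bigr)=\beta(x,y)+\alpha(y)+\phi(x).
\]
The first summands form $\str A$. If $(x,\alpha)$ is orthogonal to the right
sort, testing against all $(0,\phi)$ gives $x=0$, and then $\alpha=0$. By
symmetry, $\widehat{\str A}$ is perfect. An isomorphism
$p\colon\str U\to\str V$ extends to an isomorphism
$\widehat p\colon\widehat{\str U}\to\widehat{\str V}$, given in each sort by
$(x,\alpha)\mapsto(px,\alpha\circ p^{-1})$, and
$\widehat{qp}=\widehat q\,\widehat p$.

\begin{theorem}\label{thm:eppa}
For every $\str A\in\K$, the structure $\widehat{\str A}$ witnesses coherent
EPPA.
\end{theorem}
\begin{proof}
Let $\str U\le\str A$. Choose complements of $L_U$ in $L_A$ and of $R_U$ in
$R_A$. Extending functionals by zero on these complements embeds
$\widehat{\str U}$ in $\widehat{\str A}$ over $\str U$. By \eqref{eq:split},
we can fix an isomorphism
$\theta_{\str U}\colon\widehat{\str U}\perp\str B_k\to\widehat{\str A}$ that
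is the identity on $\str U$. Isomorphic substructures have the same $k$, by
comparing dimensions. For a partial automorphism $p\colon\str U\to\str V$,
put
\begin{equation}\label{eq:theta}
 \Theta(p)=\theta_{\str V}\circ(\widehat p\perp\id)\circ\theta_{\str U}^{-1}.
\end{equation}
This automorphism extends $p$, and $\Theta(qp)=\Theta(q)\Theta(p)$ because
$\widehat{qp}=\widehat q\,\widehat p$.
\end{proof}

\begin{proposition}
The group $G$ is amenable and has ample generics.
\end{proposition}
\begin{proof}
For finite perfect $\str P\le\str M$, let $K_{\str P}$ be the finite group of
automorphisms $g\perp\id$ of $\str M=\str P\perp\str P^\perp$. By
\eqref{eq:split}, $\str P\le\str P'$ implies $K_{\str P}\le K_{\str P'}$. By
homogeneity, the inclusion of any finite $\str A\le\str M$ extends to an
embedding of $\widehat{\str A}$. So these groups form a directed family, and
by Theorem~\ref{thm:eppa} their union is dense. On any $G$-flow, averaging
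gives a $K_{\str P}$-invariant probability measure for each $\str P$. By
weak$^*$ compactness one measure works for all $\str P$, and by density it is
$G$-invariant.

Call an $n$-system \emph{perfect} if its structure is perfect and its maps
are total. Theorem~\ref{thm:eppa} extends every system to a perfect one. If
perfect systems $\str B,\str C$ extend a perfect system $\str A$, then
\eqref{eq:split} gives $\str B=\str A\perp\str B'$ and
$\str C=\str A\perp\str C'$. The named automorphisms preserve $\str A$, hence
also $\str B'$ and $\str C'$, so $\str A\perp\str B'\perp\str C'$ is an
amalgam of systems. This proves weak amalgamation, with any perfect extension
as $S'$. Taking $\str A=\str B_0$ proves joint embedding, and the
Kechris--Rosendal criterion applies.
\end{proof}

\section{The obstruction to precompact Ramsey expansions}\label{sec:ramsey}

\subsection{Power sums}

\begin{lemma}\label{lem:power}
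Let $d\ge1$, and let each of $S_1,\dots,S_n\subseteq\F^d\times\F^d$ be the
solution set of at most two affine equations. Put $F(z)=|\{i:z\in S_i\}|$. If
$F(u,v)\equiv u\cdot v\pmod2$ for all $u,v$, then $F$ takes more than $d/2$
values modulo $2^d$.
\end{lemma}
\begin{proof}
Consider the power sums
\[
 s_k=\sum_zF(z)^k=\sum_{i_1,\dots,i_k}|S_{i_1}\cap\dots\cap S_{i_k}|,
 \qquad s_0=2^{2d}.
\]
Each intersection is empty or an affine subspace of dimension at least
$2d-2k$. Thus $2^d$ divides $s_k$ for $k\le d/2$.

Suppose $F$ takes only the values $a_1,\dots,a_t$ modulo $2^d$, with
$t\le d/2$. For $j\ge0$, summing
\[
 F(z)^j\,(F(z)-a_1)\cdots(F(z)-a_t)\equiv0\pmod{2^d}
\]
over $z$ shows that $s_{j+t}$ is congruent to an integer combination of
$s_j,\dots,s_{j+t-1}$. By induction, $2^d$ divides every $s_k$.

Now take $k=2^d$. Modulo $2^d$, the $k$th power of an even integer is $0$,
and that of an odd integer is $1$ by Euler's theorem. Hence
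\[
 s_k\equiv|\{(u,v):u\cdot v=1\}|=(2^d-1)2^{d-1}\not\equiv0\pmod{2^d},
\]
a contradiction.
\end{proof}

Let $\str C\in\K$ or $\str C=\str M$. A \emph{$d$-grid} in $\str C$ is a set
$\xi(\F^d)\times\eta(\F^d)$, where $\xi\colon\F^d\to L_C$ and
$\eta\colon\F^d\to R_C$ are affine maps with
$\beta(\xi(u),\eta(v))=u\cdot v$. For instance, the product of the two sorts
of a copy of $\str B_d$ is a $d$-grid.

\begin{proposition}\label{prop:colouring}
For every such $\str C$ and every $d\ge1$, there is a colouring
$\chi\colon L_C\times R_C\to\mathbb Z/2^d\mathbb Z$ that takes more than
$d/2$ values on each $d$-grid.
\end{proposition}
\begin{proof}
Take coordinates with respect to bases $(l_i)$ of $L_C$ and $(r_j)$ of $R_C$,
and let $\chi(x,y)$ be the residue of
\[
 N(x,y)=|\{(i,j):\beta(l_i,r_j)=1,\ x_i=1,\ y_j=1\}|.
\]
The parity of $N(x,y)$ is $\beta(x,y)$. On a grid, only finitely many $(i,j)$
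contribute, each on the set defined by $\xi(u)_i=1$ and $\eta(v)_j=1$. So
Lemma~\ref{lem:power} applies to $N(\xi(u),\eta(v))$.
\end{proof}

\subsection{The three classes}

\begin{theorem}
None of $\K$, $\Kfolk$, $\Kbool$ has a precompact Ramsey expansion.
\end{theorem}
\begin{proof}
Each member $\str C$ of these classes determines a BANANA structure. In $\K$
take $\str C$ itself, in $\Kfolk$ forget the multiplications, and in $\Kbool$
take $(C,C,\mu(x\wedge y))$. Embeddings induce embeddings. For even $d\ge2$,
each class has a member $\str B$ that determines $\str B_d$. In $\Kfolk$ use
coordinatewise multiplication, and in $\Kbool$ use the algebra with $d$
atoms, all having $\mu=1$.

Suppose the class has a precompact Ramsey expansion. Take $t$ from
Lemma~\ref{lem:pairs}, put $d=2t$, and let $\str C$ be given by that lemma
for $\str B$ and $r=2^d$. The colouring from
Proposition~\ref{prop:colouring}, extended arbitrarily to any remaining
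pairs, takes more than $t$ values on every copy of $\str B$. This contradicts
the choice of~$\str C$.
\end{proof}

\subsection{Ramsey degrees in BANANA}

\begin{theorem}
Let $\str A\in\K$. If both sorts are nonzero, then $t_{\K}(\str A)=\infty$.
Otherwise $\str A$ has copy Ramsey degree $1$ and
$t_{\K}(\str A)=|\Aut(\str A)|$.
\end{theorem}
\begin{proof}
For $b\in\F$, a \emph{$b$-pair} is a pair of nonzero vectors $(x,y)$ with
$\beta(x,y)=b$. These pairs correspond to the embeddings of the structure
$\str A_b$ that any one of them generates. If both sorts of $\str A$ are
nonzero, then $\str A$ contains some $\str A_b$. By Lemma~\ref{lem:monotone},
it suffices to show that $t_{\K}(\str A_b)=\infty$.

Suppose this degree is $t<\infty$. We use it twice, once for each parity. Put
$d=4t$ and $r=2^d$, and choose
\[
 \str C_1\longrightarrow(\str B_{d+1})^{\str A_b}_{r,t},\qquad
 \str C_2\longrightarrow(\str C_1\perp\str B_1)^{\str A_b}_{r,t}.
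\]
Let $\chi$ be the colouring of $\str C_2$ from
Proposition~\ref{prop:colouring}. Fix a copy of $\str C_1\perp\str B_1$ whose
$b$-pairs have colours in a set $T$ of size at most $t$. Let $e,e'$ be the
nonzero left and right vectors of its summand $\str B_1$. Recolour each
$b$-pair $(x,y)$ of the summand $\str C_1$ by $\chi(x+e,y+e')$, and fix a
copy of $\str B_{d+1}$ in $\str C_1$ whose $b$-pairs have new colours in a
set $T'$ of size at most~$t$.

For $u,v\in\F^d$, consider $x=(u,1)$ and $y=(v,1)$ in this copy. The vectors
$x$, $y$, $x+e$, $y+e'$ are nonzero, and
\[
 \beta(x+e,y+e')=u\cdot v,\qquad \beta(x,y)=u\cdot v+1.
\]
So either $(x+e,y+e')$ or $(x,y)$ is a $b$-pair, and accordingly
$\chi(x+e,y+e')$ lies in $T$ or in $T'$. The pairs $(x+e,y+e')$ thus form a
$d$-grid with at most $2t=d/2$ colours, a contradiction.

For the second assertion, assume by symmetry that $R_A=0$. Every target
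$\str B$ embeds in $\widehat{\str B}$, so it suffices to treat the targets
$\str B_d$. The copies of $\str A$ in $\str B_N$ are the subspaces of the
left sort of dimension $\dim L_A$. Every $d$-dimensional subspace of that
sort is the left sort of a copy of $\str B_d$: extend its basis to a basis of
$\F^N$ and take the first $d$ dual vectors. The Graham--Leeb--Rothschild
theorem now gives copy degree~$1$.

There are $m=|\Aut(\str A)|$ embeddings onto each copy of $\str A$. Colouring
a copy by the set of colours of these embeddings gives $t_{\K}(\str A)\le m$.
Giving them $m$ distinct colours on every copy, with target $\str A$, shows
that $t_{\K}(\str A)\ge m$.
\end{proof}

\subsection{Consequences for the automorphism group}

\begin{theorem}
Every extremely amenable subgroup $H\le G$ has infinitely many orbits on
$L_M\times R_M$. Consequently, Theorem~\ref{thm:main}\textup{(iv)} holds.
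\end{theorem}
\begin{proof}
We use the usual action on colourings \cite{KPT}; compare
\cite[Section~5]{CFKL}. Fix $d\ge1$. The colourings
$L_M\times R_M\to\mathbb Z/2^d\mathbb Z$ with more than $d/2$ values on every
$d$-grid form a closed $G$-invariant subset of the product space. It is
nonempty by Proposition~\ref{prop:colouring}, so $H$ fixes one of its
members. That colouring is constant on $H$-orbits, and $\str M$ contains a
$d$-grid. Hence $H$ has more than $d/2$ orbits, for every~$d$.

As $G$ is oligomorphic, $H$ is not co-precompact. By
\cite[Theorem~1.1]{BMT}, the universal minimal flow of the Polish group $G$
is not metrisable. For the equivalent formulation, the automorphism group of
an $\omega$-categorical expansion is oligomorphic, hence co-precompact in
$G$. Conversely, adding relations for the orbits of a co-precompact subgroup
gives an $\omega$-categorical expansion whose group is the closure of that
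subgroup, and extreme amenability passes to closures.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Symplectic spaces over \texorpdfstring{$\F$}{F2}}
\label{sec:symplectic}

The age $\Ksp$ of the countable symplectic space consists of all finite
$\F$-vector spaces with an alternating, possibly degenerate, bilinear form
$\beta$. It has amalgamation, by the basis argument in
Proposition~\ref{prop:fraisse}.

\begin{proof}[Proof of Theorem~\ref{thm:symplectic}]
The zero space has a unique embedding into each member, so its degree is $1$.
By Lemma~\ref{lem:monotone}, it remains to treat the line, whose embeddings
correspond to nonzero vectors. Fix $d\ge1$. Given $\str C\in\Ksp$ with a
basis $(e_i)$, colour a vector $x$ by the residue modulo $2^d$ of
\[
 Q(x)=|\{(i,j):i<j,\ \beta(e_i,e_j)=1,\ x_i=x_j=1\}|.
\]
Then $Q(x+y)\equiv Q(x)+Q(y)+\beta(x,y)\pmod2$.

Take any copy in $\str C$ of $\F^d\times\F^d$ with the form
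$\beta((u,v),(u',v'))=u\cdot v'+u'\cdot v$. On it, $Q(u,v)+u\cdot v$ is
additive modulo $2$, say equal to $a\cdot v+u\cdot a'$. Let $c\in\{0,1\}$
represent $a\cdot a'$. The function
\[
 F(u,v)=Q(u+a,v+a')+c
\]
has parity $u\cdot v$ and is of the form required in Lemma~\ref{lem:power},
with the whole space as one of the sets when $c=1$. Hence the nonzero vectors
of the copy receive more than $d/2-1$ colours. Since $d$ was arbitrary, the
line has infinite Ramsey degree.
\end{proof}

\end{document}
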